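\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Li}{\mathscr{L}_1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title[Eisenstein functions near the unitary axis]{Equidistribution of Eisenstein functions near the unitary axis: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonthonneau proved that on a negatively curved manifold with hyperbolic cusps, the Eisenstein functions at $s=d/2+\eta+\ii/h$ equidistribute when $h,\eta\to0$ with $\eta>C_0\log|\log h|/|\log h|$. We give a short proof, in which all pseudo-differential operators are standard and compactly supported. It works under the weaker condition $\eta|\log h|\to\infty$.
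\end{abstract}
\maketitle

Let $M$ be a \emph{cusp manifold} of dimension $d+1\geq2$. This means a connected complete Riemannian manifold made of a compact piece and of ends $Z_1,\dots,Z_m$ of the form
\[
Z_i=[a,+\infty)_y\times(\T_i)_\theta,\qquad \dd s^2=\frac{\dd y^2+\dd\theta^2}{y^2},
\]
where $\T_i$ is a flat $d$-torus of volume $1$. Its Laplacian $\Delta\leq0$ is essentially self-adjoint. For $s=d/2+\eta\pm\ii/h$ with $\eta,h>0$, the \emph{Eisenstein function} $E_i(s)$ is the unique solution of
\[
-\Delta E_i=s(d-s)E_i,\qquad E_i-\mathbf{1}_{Z_i}y^s\in L^2(M).
\]
When continued to the unitary axis $\eta=0$, these functions describe the continuous spectrum \cite{CdV,Mul}. Their localization in phase space is measured by the Wigner distributions
\[
\langle\mu^h_{i,j}(s),\sigma\rangle:=\langle\Op_h(\sigma)E_i(s),E_j(s)\rangle,\qquad\sigma\in C^\infty_c(T^*M).
\]
Here $\Op_h(\sigma)$ is any compactly supported quantization of $\sigma$ (see section \ref{sec:quant}), for instance that of \cite{Bon}. The choice will not matter.

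For surfaces, Dyatlov \cite{Dya} found the limit of $\mu^h_{i,j}$ when $h\to0$ and $\eta$ tends to a positive number. It is expressed with the following measures. For $\theta\in\T_i$, let $\gamma_{i,\theta}:\R\to S^*M$ be the orbit of the geodesic flow such that, for large $t$, $\gamma_{i,\theta}(t)$ is the covector $\dd y/y$ at the point $(e^t,\theta)$ of $Z_i$. Set
\begin{equation}\label{eq:mu}
\mu^+_{i,\eta}(\sigma):=2\eta\int_{\T_i}\int_\R e^{2\eta t}\sigma(\gamma_{i,\theta}(t))\,\dd t\,\dd\theta,
\end{equation}
and let $\mu^-_{i,\eta}$ be the image of $\mu^+_{i,\eta}$ under $\xi\mapsto-\xi$. Bonthonneau \cite[Theorems 1 and 4]{Bon} extended this result to all dimensions. In negative curvature, he showed that the limit is a multiple of the Liouville probability measure $\Li$ on $S^*M$ if $\eta\to0$ with
\begin{equation}\label{eq:slow}
\eta>C_0\frac{\log|\log h|}{|\log h|},
\end{equation}
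for $C_0$ larger than the maximal Lyapunov exponent. We prove his theorem in the following form.

\begin{theorem}\label{thm:main}
Let $M$ be a cusp manifold with negative sectional curvature. If $h\to0$, $\eta\to0$ and $\eta|\log h|\to\infty$, then, as distributions on $T^*M$,
\[
2\eta\,\mu^h_{i,j}\Big(\frac d2+\eta\pm\frac{\ii}{h}\Big)\longrightarrow\delta_{ij}\Li.
\]
In particular, this holds under \eqref{eq:slow} for every $C_0>0$.
\end{theorem}

In \cite{Bon}, the limit of $\eta\mu^h_{i,i}$ is printed as $\pi\Li$ instead of $\frac12\Li$. The extra $2\pi$ is a slip of normalization: in \cite[\S2.2.3]{Bon}, the prefactor $(2\pi h)^{-1}$ of the quantization is written $h^{-1}$. The constant $\frac12$ is the one that agrees with \cite[Theorem 1]{Dya}.

On the axis, equidistribution is known on average over the spectral parameter, by Zelditch \cite{Zel} and Bonthonneau--Zelditch \cite{BZ}. On the modular surface no averaging is needed, by Luo--Sarnak \cite{LS}. For that surface, Petridis, Raulf and Risager \cite[Theorem 1.3]{PRR} proved that the integral of $|E|^2$ over a compact set is $\Oo(|\log h|)$ when $\eta|\log h|\to0$, so that $\eta\mu^h\to0$ in this regime. On the smooth cover $\Gamma(2)\backslash\mathbb{H}^2$, the function $E$ lifts to $2^s(E_1+E_2+E_3)$. Hence the conclusion of Theorem \ref{thm:main} can fail when $\eta|\log h|\to0$, and $1/|\log h|$ is the right scale.

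The analytic content of Theorem \ref{thm:main} is one estimate, which requires no assumption on the curvature.

\begin{theorem}\label{thm:estimate}
Let $M$ be a cusp manifold, $\sigma\in C_c^\infty(T^*M)$ and $\eta_0>0$. There are $C,c>0$ such that, for $0<h\leq1$, $0<\eta\leq\eta_0$ and $s=d/2+\eta\pm\ii/h$,
\[
\big|2\eta\langle\mu^h_{i,j}(s),\sigma\rangle-\delta_{ij}\,\mu^\pm_{i,\eta}(\sigma)\big|\leq Ch^{c\eta}.
\]
\end{theorem}

Since \eqref{eq:mu} is continuous in $\eta>0$, this also settles the case $\eta\to\nu>0$, which is the other half of \cite[Theorem 4]{Bon}.

Our starting point is the formal computation in the introduction of \cite{Dya}. There, one conjugates the observable by the Schr\"odinger group for a long time $T$. This produces a factor $e^{-2\eta T}$, which suppresses the $L^2$ part of $E_i$ and leaves only $y^s$. As Dyatlov points out, this is not a proof, because the group does not act on $E_i\notin L^2$. Both \cite{Dya} and \cite{Bon} therefore truncate $E_i$, propagate it, and show microlocally that the truncation error does not reach the observable. To do so for logarithmic times, \cite{Bon} constructs a pseudo-differential calculus on the whole cusp, with exotic symbol classes, and proves an Egorov theorem to all orders up to the Ehrenfest time. We know of no other proof.

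Here $E_i$ is never propagated. We quantize the classically evolved symbol, which has compact support at each time, and differentiate its pairing with $E_i$ and $E_j$. This is the usual commutator argument for defect measures \cite[Chapter 5]{Zwo}, with a time-dependent symbol. Next, an inequality of Maass--Selberg type bounds the $L^2$ part of $E_i$ by $\Oo(\eta^{-1/2})$, where the resolvent estimate used in \cite{Bon} gives $\Oo(\eta^{-1})$. This removes the factor $\log|\log h|$. It is then enough to take $T=c|\log h|$ with $c$ as small as we like, so any error $\Oo(he^{CT})$ is acceptable, whatever the value of $C$. Such crude bounds follow from the calculus on a fixed compact set, by translating along the cusp. The calculus and the Egorov theorem of \cite{Bon} are neither used nor reproved.

We quote two results: the principal symbol calculus for compactly supported operators, and the absolute continuity of the invariant foliations. Both are also used in \cite{Bon}, and they are stated where we need them.

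\section{Quantizing up to a finite height}

\subsection{Symbols}

We may assume $a\geq1$. Put $r=\log y$ in the cusps, and extend $r$ to $M$ by the constant $r_0=\log a$. Then $r$ is $1$-Lipschitz and the sets $M_R=\{r\leq R\}$ are compact. Let $P=-h^2\Delta/2$, with symbol $p=|\xi|^2/2$. Let $X=\{p,\cdot\}$ be the generator of the geodesic flow $\varphi_t$ on $T^*M$. In a cusp, with $(\rho,J)$ dual to $(r,\theta)$,
\[
\dd\mathrm{vol}=y^{-d}\,\dd r\,\dd\theta,\qquad\Delta=\partial_r^2-d\,\partial_r+e^{2r}\Delta_\theta,\qquad2p=\rho^2+e^{2r}|J|^2.
\]

We cover $M$ by finitely many charts: the open cusps, with coordinates $x=(r,\theta)$, and some relatively compact ones. Let $(\zeta_k)$ be a subordinate partition of unity. Fix $r_1\geq r_0+2$ such that the relatively compact charts lie in $M_{r_1-1}$. For $b\in C_c^\infty(T^*M)$, let $\|b\|_N$ be the supremum of $|\partial^\alpha_{x,\xi}b|$, computed in the $k$-th chart above $\supp\zeta_k$, over all $k$ and all $|\alpha|\leq N$. Norms without a subscript are $L^2$ norms or operator norms on $L^2$.

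By linearity, it suffices to prove the theorems for real $\sigma$. We fix such a $\sigma\in C_c^\infty(T^*M)$, and numbers $L\geq1$, $R_0\geq r_1$ such that $\supp\sigma\subset K_{R_0}$, where
\[
K_R:=\{r\leq R,\ |\xi|\leq L\}.
\]
For $t\geq0$, the symbol $\sigma_t:=\sigma\circ\varphi_{-t}$ is supported in $K_{R_t}$, with $R_t:=R_0+Lt$.

Throughout, $0<h\leq1$ and $0<\eta\leq\eta_0$. The constants $C$ may change from line to line and depend on $\sigma$ and $\eta_0$. They never depend on $h$, $\eta$, the time, or the height $R$.

\begin{lemma}\label{lem:flow}
For each $N$ there is $C$ such that $\|\sigma_t\|_N\leq Ce^{Ct}$ for $t\geq0$.
\end{lemma}

This is an application of Gronwall's lemma, carried out in appendix \ref{app:flow}.

\subsection{The quantization}\label{sec:quant}

We say that $A=(A_h)$ \emph{quantizes} $b\in C_c^\infty(T^*M)$ if it is a semi-classical pseudo-differential operator of order $-\infty$ with principal symbol $b$, whose kernel is supported in a compact set independent of $h$. (The Weyl quantization of \cite{Bon} has this support property, since $(y+y')/2$ is bounded on the support of its kernel.) We use the following standard facts, see \cite[\S14.2]{Zwo} or \cite[Appendix E]{DZ}.
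\begin{quote}
If $A$ quantizes $b$, then $\|A\|=\Oo(1)$, and $\|A\|=\Oo(h)$ if $b=0$. The adjoint $A^*$ quantizes $\bar b$. If $Q$ is a semi-classical differential operator with principal symbol $q$, then $\frac{\ii}{h}[Q,A]$ quantizes $\{q,b\}$.
\end{quote}
These are statements about one fixed symbol. To make them uniform, we choose a quantization that commutes with translations in $r$. In the $k$-th chart, set
\begin{equation}\label{eq:op}
\begin{split}
\Op^k(b)u(x)&=\int_{\R^{d+1}}\hat b(x,w)\,\psi(hw)\,u(x+hw)\,\dd w,\\
\hat b(x,w)&=(2\pi)^{-d-1}\int_{\R^{d+1}}e^{-\ii w\cdot\xi}\,b(x,\xi)\,\dd\xi.
\end{split}
\end{equation}
Here $\psi\in C_c^\infty(\R^{d+1})$ equals $1$ near $0$. It is supported in a ball of radius less than $1$, so small that $x+\supp\psi$ embeds in the $k$-th chart whenever $x\in\supp\zeta_k$. Thus $\Op^k(b)$ is the usual operator $b(x,hD)$, with its kernel cut off near the diagonal, and
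\[
\Op(b):=\sum_k\zeta_k\Op^k(b)
\]
quantizes $b$. If $\supp b\subset K_R$ with $R\geq r_1$, the kernel of $\Op(b)$ is smooth and supported in $M_{R+1}\times M_{R+1}$. If either $b$ or $u$ is supported in $\{r\geq r_1\}$, then $\Op(b)u$ is given by formula \eqref{eq:op} in the cusps alone.

\begin{lemma}\label{lem:calculus}
There are $C,N$ such that, for all $R\geq r_1$ and all real smooth $b$ supported in $K_R$,
\[
\Big\|\frac{\ii}{h}[P,\Op(b)]-\Op(Xb)\Big\|+\|\Op(b)^*-\Op(b)\|\leq Che^{2R}\|b\|_N.
\]
\end{lemma}

\begin{proof}
Write $\mathcal{E}(Q,b)=\frac{\ii}{h}[Q,\Op(b)]-\Op(\{q,b\})$. Let $P'$ be the operator $-h^2e^{2r}\Delta_\theta/2$, multiplied by a cutoff supported in the open cusps and equal to $1$ on $\{r\geq r_1-1\}$.

Consider first the Fr\'echet space of real smooth $b$ supported in $K_{r_1+2}$. For each $h$, the three bounded operators
\[
h^{-1}\mathcal{E}(P,b),\qquad h^{-1}\mathcal{E}(P',b),\qquad h^{-1}(\Op(b)^*-\Op(b))
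\]
depend linearly and continuously on $b$. For each $b$, they are bounded uniformly in $h$, by the facts quoted above. By the Banach--Steinhaus theorem, their norms are at most $C\|b\|_N$, with $C,N$ independent of $h$ and $b$.

Suppose next that $b$ is supported in $\{r_1+n\leq r\leq r_1+n+2,\ |\xi|\leq L\}$, with $n\geq0$. Let $\tau$ be the translation $r\mapsto r+n$, which leaves $\theta,\rho,J$ unchanged. Then $b\circ\tau$ is supported in $K_{r_1+2}$, and $\|b\circ\tau\|_N=\|b\|_N$. Since $\tau$ multiplies the volume by a constant, conjugation by $\tau$ preserves operator norms and adjoints. It turns $\Op(b)$ into $\Op(b\circ\tau)$, and $P$ into $P+(e^{2n}-1)P'$. So it turns $\mathcal{E}(P,b)$ into
\[
\mathcal{E}(P,b\circ\tau)+(e^{2n}-1)\,\mathcal{E}(P',b\circ\tau).
\]
By the first case, the left-hand side of the lemma is at most $Che^{2n}\|b\|_N$.

Finally, take a partition of unity in $r$ made of the integer translates of one function. It splits a general $b$ into one symbol of the first kind, and one of the second kind for each integer $0\leq n\leq R$, all with norms $\Oo(\|b\|_N)$. Summing the bounds gives the result.
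\end{proof}

\subsection{Consequences for evolved symbols}

Define
\[
A_t:=\Op(\sigma_t),\qquad D_t:=\partial_tA_t+\frac{\ii}{h}[P,A_t].
\]
Their kernels are smooth, also in $t$, and supported in $M_{R_t+1}\times M_{R_t+1}$.

\begin{prop}\label{prop:A}
For $t\geq0$,
\[
\|D_t\|+\|A_t^*-A_t\|\leq Che^{Ct},\qquad\|A_t\|\leq C+Che^{Ct}.
\]
\end{prop}

\begin{proof}
Since $\partial_tA_t=-\Op(X\sigma_t)$, the first bound follows from Lemmas \ref{lem:flow} and \ref{lem:calculus}. The derivative of $e^{\ii tP/h}A_te^{-\ii tP/h}$ is $e^{\ii tP/h}D_te^{-\ii tP/h}$. By unitarity, $\|A_t\|\leq\|A_0\|+\int_0^t\|D_{t'}\|\,\dd t'$, which gives the second bound.
\end{proof}

Now let $s=d/2+\eta+\ii/h$. Fix $\chi\in C^\infty(\R,[0,1])$, equal to $0$ on $(-\infty,r_1]$ and to $1$ on $[r_1+1,\infty)$. Define the plane wave
\[
G_i:=\mathbf{1}_{Z_i}\,\chi(r)\,y^s.
\]
For $x$ in a cusp, let $\beta_t(x):=\sigma_t(x,\dd r)$. Thus, in $Z_i$,
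\begin{equation}\label{eq:beta}
\beta_t(r,\theta)=\sigma(\gamma_{i,\theta}(r-t)).
\end{equation}

\begin{lemma}\label{lem:wave}
For $t\geq0$, $\|A_tG_i-\beta_tG_i\|\leq Che^{Ct}$.
\end{lemma}

\begin{proof}
Both functions vanish outside $Z_i\cap\{r_1-1<r\leq R_t\}$. On this set, write $G_i=e^{\ii r/h}u(r)$ with $u(r)=\chi(r)e^{(d/2+\eta)r}$. If $w_0$ denotes the $r$-component of $w$, formula \eqref{eq:op} and Fourier inversion give
\[
(A_tG_i-\beta_tG_i)(x)=e^{\ii r/h}\int\hat\sigma_t(x,w)\,e^{\ii w_0}\big[\psi(hw)u(r+hw_0)-u(r)\big]\,\dd w.
\]
The bracket is $\Oo(h|w|e^{Cr})$ by the mean value theorem. Since $|\rho|,|J|\leq L$ on $\supp\sigma_t$, we have $|\hat\sigma_t(x,w)|\leq C(1+|w|)^{-d-3}\|\sigma_t\|_{d+3}$. By Lemma \ref{lem:flow}, the difference is $\Oo(he^{Ct})$ uniformly in $x$. This suffices, because $M$ has finite volume.
\end{proof}

\section{Application to Eisenstein functions}

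\subsection{The square integrable part}

We keep $s=d/2+\eta+\ii/h$, so that $\Im\big(s(d-s)\big)=-2\eta/h$. The Eisenstein function is $E_i=G_i+F_i$, where
\begin{gather*}
F_i=(-\Delta-s(d-s))^{-1}f_i\in L^2(M),\\
f_i=(\Delta+s(d-s))G_i=\mathbf{1}_{Z_i}\big(\chi''+(2s-d)\chi'\big)y^s.
\end{gather*}
The next lemma is the part of the Maass--Selberg relation that we need.

\begin{lemma}\label{lem:mass}
We have $\sqrt\eta\,\|F_i\|\leq C$ and, for $R\geq r_1$,
\[
\sqrt\eta\,\|G_i\|_{L^2(M_R)}+\sqrt\eta\,\|E_i\|_{L^2(M_R)}\leq Ce^{\eta R}.
\]
\end{lemma}

\begin{proof}
In $Z_i$, the average of $E_i$ over $\theta$ solves an ordinary differential equation whose solutions are spanned by $y^s$ and $y^{d-s}$. As $F_i\in L^2$, this average is $y^s+\phi\,y^{d-s}$ for some number $\phi$. The average of $F_i$ is therefore $(1-\chi)y^s+\phi\,y^{d-s}$, and
\[
\|F_i\|^2\geq|\phi|^2\int_{r_1+1}^\infty e^{-2\eta r}\,\dd r\geq\frac{|\phi|^2}{C\eta}.
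\]
The function $f_i$ is $\Oo(1/h)$ and supported in $Z_i\cap M_{r_1+1}$. It does not depend on $\theta$, so $\langle f_i,F_i\rangle$ only involves the average of $F_i$. By self-adjointness of $\Delta$,
\[
2\eta\|F_i\|^2=h\,\Im\langle f_i,F_i\rangle\leq C(1+|\phi|)\leq C(1+\sqrt\eta\,\|F_i\|).
\]
Hence $\sqrt\eta\,\|F_i\|\leq C$. The other bounds follow, since
\[
\|G_i\|^2_{L^2(M_R)}\leq\int_{-\infty}^Re^{2\eta r}\,\dd r=\frac{e^{2\eta R}}{2\eta}.\qedhere
\]
\end{proof}

\subsection{Reduction to the plane wave}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Two quantizations of $\sigma$ differ by a compactly supported operator of norm $\Oo(h)$. By Lemma \ref{lem:mass}, passing from one to the other changes $\eta\langle\mu^h_{i,j},\sigma\rangle$ by $\Oo(h)$, so we may take $\Op_h(\sigma)=A_0$. We may also take the sign $+$. Indeed, $E_i(\bar s)=\overline{E_i(s)}$, and if $A$ quantizes $\sigma$, then $u\mapsto\overline{A\bar u}$ quantizes $\sigma(x,-\xi)$.

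\emph{Step 1: transport.} We have $PE_i=zE_i$ with $z=h^2s(d-s)/2$, and $\Im z=-\eta h$. Since $A_tE_i$ is smooth and compactly supported, Green's formula gives
\[
\Big\langle\frac{\ii}{h}[P,A_t]E_i,E_j\Big\rangle=\frac{\ii}{h}(\bar z-z)\langle A_tE_i,E_j\rangle=-2\eta\langle A_tE_i,E_j\rangle.
\]
In other words,
\[
\frac{\dd}{\dd t}\Big(e^{-2\eta t}\langle A_tE_i,E_j\rangle\Big)=e^{-2\eta t}\langle D_tE_i,E_j\rangle.
\]
By Proposition \ref{prop:A}, and Lemma \ref{lem:mass} with $R=R_t+1$, the right-hand side is $\Oo(\eta^{-1}he^{Ct})$. Integrating up to a time $T\geq0$, we obtain
\begin{equation}\label{eq:step1}
2\eta\langle A_0E_i,E_j\rangle=2\eta e^{-2\eta T}\langle A_TE_i,E_j\rangle+\Oo(he^{CT}).
\end{equation}

\emph{Step 2: removing the $L^2$ parts.} Expand
\[
\langle A_TE_i,E_j\rangle=\langle A_TG_i,G_j\rangle+\langle A_TG_i,F_j\rangle+\langle F_i,A_T^*G_j\rangle+\langle A_TF_i,F_j\rangle.
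\]
By Lemma \ref{lem:wave}, Proposition \ref{prop:A} and Lemma \ref{lem:mass}, both $A_TG_i$ and $A_T^*G_i$ differ from $\beta_TG_i$ by a function supported in $M_{R_T+1}$, of norm $\Oo(\eta^{-1/2}he^{CT})$. By \eqref{eq:beta}, $\beta_T$ is bounded by $\sup|\sigma|$ and vanishes for $r>R_0+T$. Therefore
\[
\|\beta_TG_i\|\leq C\eta^{-1/2}e^{\eta T},\qquad\|F_i\|\leq C\eta^{-1/2},\qquad\|A_T\|\leq C+Che^{CT}.
\]
Inserting these bounds in the four terms, we find
\begin{equation}\label{eq:step2}
2\eta e^{-2\eta T}\langle A_TE_i,E_j\rangle=2\eta e^{-2\eta T}\langle\beta_TG_i,G_j\rangle+\Oo(e^{-\eta T}+he^{CT}).
\end{equation}

\emph{Step 3: the main term.} It vanishes if $i\neq j$, because $G_i$ and $G_j$ live in different cusps. If $i=j$, we use \eqref{eq:beta} and the substitution $t=r-T$:
\begin{equation}\label{eq:step3}
\begin{split}
2\eta e^{-2\eta T}\langle\beta_TG_i,G_i\rangle&=2\eta\int_{\T_i}\int_\R\chi(t+T)^2e^{2\eta t}\sigma(\gamma_{i,\theta}(t))\,\dd t\,\dd\theta\\
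&=\mu^+_{i,\eta}(\sigma)+\Oo(e^{-2\eta T}).
\end{split}
\end{equation}
The last equality holds because $\chi(t+T)=1$ for $t\geq r_1+1-T$.

The total error in \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} is $\Oo(e^{-\eta T}+he^{C_1T})$ for some constant $C_1\geq\eta_0$, uniformly in $T\geq0$. Take $c=1/(2C_1)$ and $T=c|\log h|$. The error becomes $\Oo(h^{c\eta}+h^{1/2})=\Oo(h^{c\eta})$.
\end{proof}

\subsection{Dynamics and conclusion}

Assume now that the sectional curvature is negative. It equals $-1$ outside a compact set, so it is pinched and has bounded derivatives. The weak stable and the strong unstable foliations of $S^*M$ are transverse, with smooth leaves of dimensions $d+1$ and $d$. Every point thus has arbitrarily small open \emph{product neighbourhoods}, in which each local leaf of one foliation meets each local leaf of the other exactly once.

For pinched negative curvature with bounded derivatives, these foliations are absolutely continuous \cite[Theorem 7.6]{PPS}. In particular, in a product neighbourhood:
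\begin{enumerate}
\item[(a)] a Borel set is $\Li$-null if and only if it meets almost every local weak stable leaf in a set of zero leaf volume;
\item[(b)] the holonomy along strong unstable leaves, between any two local weak stable leaves, preserves the sets of zero leaf volume.
\end{enumerate}

The next lemma is due to Bonthonneau \cite[\S2.2.4]{Bon}, who deduces it from ergodicity by thickening the horosphere as in Babillot \cite{Bab}. We read it off from Hopf's argument for ergodicity (see \cite{Cou}), and finish with the same Abel summation as in \cite{Bon}.

\begin{lemma}\label{lem:hopf}
As $\eta\to0$, $\mu^\pm_{i,\eta}(\sigma)\to\Li(\sigma)$.
\end{lemma}

\begin{proof}
Since $\Li$ is invariant under $\xi\mapsto-\xi$, we only consider $\mu^+_{i,\eta}$. For $\xi\in S^*M$, let
\[
S_T^\pm(\xi)=\frac1T\int_0^T\sigma(\varphi_{\pm t}\xi)\,\dd t,
\]
and let $S^\pm(\xi)$ be the limit as $T\to\infty$, when it exists. As $\sigma$ is uniformly continuous, the existence and the value of $S^+$ depend only on the weak stable leaf of $\xi$. Those of $S^-$ depend only on its weak unstable leaf. By Birkhoff's theorem, $S^+$ and $S^-$ exist and agree $\Li$-almost everywhere.

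Let $U$ be a product neighbourhood. By (a), there is a local weak stable leaf in $U$ on which $S^-=S^+$ almost everywhere. On this leaf $S^+$ is a constant $\kappa_U$. By (b), it follows that $S^-=\kappa_U$ almost everywhere on \emph{every} local weak stable leaf of $U$. By (a) again, $S^-=\kappa_U$ almost everywhere in $U$. Since $S^*M$ is connected, $\kappa_U$ does not depend on $U$, so it equals $\int S^-\,\dd\Li=\Li(\sigma)$.

The covectors $\gamma_{i,\theta}(t)$, for $\theta\in\T_i$ and $t>r_0$, form an open subset of a weak stable leaf. Hence $S^-(\gamma_{i,\theta}(0))=\Li(\sigma)$ for almost every $\theta$. In \eqref{eq:mu}, the integrand vanishes for $t>R_0$, and the times $0\leq t\leq R_0$ contribute $\Oo(\eta)$. Integrating by parts over $t\leq0$, we get
\[
\mu^+_{i,\eta}(\sigma)=\int_{\T_i}\int_0^\infty ve^{-v}\,S^-_{v/(2\eta)}(\gamma_{i,\theta}(0))\,\dd v\,\dd\theta+\Oo(\eta).
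\]
By dominated convergence, this tends to $\Li(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\eta|\log h|\to\infty$, then $h^{c\eta}\to0$ for every $c>0$. Apply Theorem \ref{thm:estimate} and Lemma \ref{lem:hopf}.
\end{proof}

\appendix

\section{Derivatives of the geodesic flow}\label{app:flow}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
In a cusp, put $\omega=e^rJ$, and consider the frame
\[
\partial_r,\qquad\partial_\rho,\qquad e^r\partial_{\theta_l},\qquad e^{-r}\partial_{J_l}\qquad(1\leq l\leq d).
\]
The brackets of these fields are combinations of them with constant coefficients. Each field maps polynomials in $(\rho,\omega)$ to polynomials in $(\rho,\omega)$. Moreover $|\xi|^2=\rho^2+|\omega|^2$, and
\[
X=\rho\,\partial_r+\sum_l\omega_l\,e^r\partial_{\theta_l}-|\omega|^2\partial_\rho.
\]
In the relatively compact charts, take the coordinate frame. Multiplying each frame by the corresponding $\zeta_k$, we get finitely many vector fields $V_1,V_2,\dots$ that span every tangent space of $T^*M$.

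Let $\mathcal{A}$ be the algebra of smooth functions on $T^*M$ that, in each cusp, are polynomials in $(\rho,\omega)$ for large $r$. Its elements are bounded on $\{|\xi|\leq L\}$. By the above, the $V_n$ preserve $\mathcal{A}$, and each $[X,V_n]$ is a combination of $V_1,V_2,\dots$ with coefficients in $\mathcal{A}$. Write $V_I=V_{n_1}\cdots V_{n_\ell}$ for a word $I$ of length $|I|=\ell\geq0$. Since $(\partial_t+X)\sigma_t=0$, the Leibniz rule gives
\[
(\partial_t+X)V_I\sigma_t=[X,V_I]\sigma_t=\sum_{|I'|\leq|I|}c_{I,I'}\,V_{I'}\sigma_t,\qquad c_{I,I'}\in\mathcal{A}.
\]
Along each orbit in $\{|\xi|\leq L\}$, the vector $(V_I\sigma_t)_{|I|\leq N}$ thus solves a linear differential system with uniformly bounded coefficients and initial data. By Gronwall's lemma, $|V_I\sigma_t|\leq Ce^{Ct}$ for $|I|\leq N$.

On $\{|\xi|\leq L\}$, each derivative occurring in $\|\cdot\|_N$ is a combination of these $V_I$ with coefficients $\Oo(e^{Nr})$. Since $r\leq R_0+Lt$ on $\supp\sigma_t$, the lemma follows.
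\end{proof}

\begin{thebibliography}{PRR13}

\bibitem[Bab02]{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. \textbf{129} (2002), 61--76.

\bibitem[Bon14]{Bon} Y. Bonthonneau, \emph{Long time quantum evolution of observables on cusp surfaces}, arXiv:1411.5083. We refer to the text of November 2014.

\bibitem[BZ16]{BZ} Y. Bonthonneau and S. Zelditch, \emph{Quantum ergodicity for Eisenstein functions}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 907--911.

\bibitem[CdV83]{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}, Ann. Inst. Fourier \textbf{33} (1983), no.~2, 87--113.

\bibitem[Cou07]{Cou} Y. Coud\`ene, \emph{The Hopf argument}, J. Mod. Dyn. \textbf{1} (2007), 147--153.

\bibitem[Dya12]{Dya} S. Dyatlov, \emph{Microlocal limits of Eisenstein functions away from the unitarity axis}, J. Spectr. Theory \textbf{2} (2012), 181--202.

\bibitem[DZ19]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

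\bibitem[LS95]{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $\mathrm{PSL}_2(\mathbb{Z})\backslash\mathbb{H}^2$}, Publ. Math. IH\'ES \textbf{81} (1995), 207--237.

\bibitem[M\"ul83]{Mul} W. M\"uller, \emph{Spectral theory for Riemannian manifolds with cusps and a related trace formula}, Math. Nachr. \textbf{111} (1983), 197--288.

\bibitem[PPS15]{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque \textbf{373} (2015); arXiv:1211.6242.

\bibitem[PRR13]{PRR} Y. N. Petridis, N. Raulf and M. S. Risager, \emph{Quantum limits of Eisenstein series and scattering states}, Canad. Math. Bull. \textbf{56} (2013), 814--826. We refer to arXiv:1111.6615.

\bibitem[Zel91]{Zel} S. Zelditch, \emph{Mean Lindel\"of hypothesis and equidistribution of cusp forms and Eisenstein series}, J. Funct. Anal. \textbf{97} (1991), 1--49.

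\bibitem[Zwo12]{Zwo} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
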